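\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Universality of Generalised Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
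\maketitle

\begin{abstract}
In this article, we determine which stationary spatial random graphs in dimension $d\ge2$ can be approximated by finite-range generalised random geometric graphs with a Stein bound that is uniform in the observation window. They are exactly the factors of a Poisson process. For isotropic graphs a very restricted model suffices: the vertices form a Poisson process conditioned to avoid a set of interpoint distances, and two vertices are joined if their distance lies in a second set. We bound the error in terms of the interaction range and apply the result to the percolation graph of a Boolean model. As a further application, we show that Gibbs processes with smooth, repulsive, radial pair potentials of finite range are weakly dense among all stationary isotropic point processes of finite intensity.
\end{abstract}

\section{Introduction}

Spatial random graphs are used to describe networks whose structure is tied to the positions of their vertices. In many natural examples, such as nearest neighbour graphs, Delaunay graphs and minimal spanning forests, the edges depend strongly on each other. It is therefore desirable to replace such a graph by a model with a simpler description, and to know when this is possible.

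The classical model is the \emph{random geometric graph} of Gilbert (1961); see Penrose (2003). Schuhmacher and Wirth (2024) proposed \emph{generalised random geometric graphs} as approximating distributions. Here the vertices form a Gibbs process, and pairs of vertices are joined independently according to a connection function. Building on Barbour and Brown (1992) and Schuhmacher and Stucki (2014), they used Stein's method to bound the distance from a spatial random graph to a \emph{given} model of this kind; see also the survey by Barbour, Fischer and Reinert (2026). Their bounds require a Papangelou kernel and are small if the edges are nearly independent. For instance, the percolation graph of a Boolean model is treated in a regime where the radii are almost deterministic.

How much a simple interaction can express has been studied in other settings. Israel (1979) realises arbitrary ergodic lattice fields as equilibrium states, but with many-body interactions of infinite range. De las Cuevas and Cubitt (2016) and Kohler and Cubitt (2019) simulate finite spin systems by pair interactions on a larger system with auxiliary spins. For identical particles in the continuum, inverse statistical mechanics asks which structures a radial pair potential can produce; see Torquato (2009). Cohn and Kumar (2009) answer this for ground states of finitely many particles by using narrow potential wells, and they point out the obstacles for infinite and disordered configurations. In discrete time, the limits of mixing multistep Markov chains in the $\bar d$-metric are the factors of i.i.d.\ sequences; see Ornstein (1974) and Shields (1979).

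These works leave open which spatial random graphs are close to \emph{some} generalised random geometric graph. In this paper, we answer this question for stationary graphs in large windows, asking that the closeness be certified by a Stein bound. Theorem~\ref{thm:main} shows that this is possible if and only if the graph is a factor of a Poisson process. The graph need not have a Papangelou kernel, its vertices may be clustered, and its edges may be strongly dependent.

As a special case, let $G$ be the Delaunay graph of a Poisson process, or the $k$-nearest neighbour graph of an isotropic Poisson cluster process, and let $\eps>0$. Then there are $z>0$ and two finite unions of intervals $A_V,A_E\subset(0,\infty)$ with the following property. Condition a Poisson process of intensity $z$ on $[0,n]^d$ to have all interpoint distances in $A_V$, and join two points if their distance is in $A_E$. The resulting graph $H_n$ satisfies
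\[
  \limsup_{n\to\infty}\; n^{-d}\,W\bigl(H_n,G_{[0,n]^d}\bigr)\le\eps .
\]
Here $W$ is a Wasserstein metric that charges for every unmatched vertex and for the displacement of every matched vertex, and that allows no change of edges between matched vertices.

The idea is to store a finite list of typical pieces of $G$ in the fine digits of the allowed distances. If the pieces are in generic position, then any few nearby particles reveal their roles through their distances alone. At high activity the particles form complete pieces, and we show that the choices of these pieces are conditionally independent. The use of narrow wells follows Cohn and Kumar (2009), and the recovery of labels from distances is due to Boutin and Kemper (2004) and Gkioulekas et al.\ (2020).

The paper is organised as follows. Section~\ref{sec:setup} introduces the metric, the models and the notion of approximation. Section~\ref{sec:factors} characterises Poisson factors by block independence. In Section~\ref{sec:stein}, we state the main theorems, construct the approximating model and derive the Stein bound. Section~\ref{sec:applications} contains the applications.

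\section{Setup and Notation}\label{sec:setup}

Throughout, $d\ge2$. A \emph{spatial graph} is a pair $g=(\xi,\sigma)$, where $\xi\subset\R^d$ is locally finite and $\sigma$ is a set of two-element subsets of $\xi$ such that all degrees are finite. We write $g_B$ for the subgraph induced by $\xi\cap B$, $\#g$ for the number of vertices, $\bigsqcup$ for disjoint union and $\G$ for the space of finite spatial graphs. Lebesgue measure is denoted by $|\cdot|$, the closed ball by $\Ball(x,r)$, and the observation window is $\mcx_n=[0,n]^d$. A \emph{cube} is an open cube in any position and orientation.

A spatial random graph is \emph{stationary} if its law is invariant under translations and \emph{isotropic} if it is also invariant under rotations and reflections. The letter $G$ always denotes a stationary spatial random graph with vertex intensity $\rho\in(0,\infty)$, and $G^1,G^2,\dots$ are independent copies of $G$. We call $G$ a \emph{Poisson factor} if it has the law of $F(\Pi)$, where $\Pi$ is a unit rate Poisson process on $\R^d$ with i.i.d.\ uniform marks and $F$ is a measurable map that commutes with translations.

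\subsection{Metrics for spatial graphs}

For $g,g'\in\G$, let
\[
  \dd(g,g')=\min_{\pi}\Bigl\{\#g+\#g'-2\,\#\mathrm{dom}(\pi)+\sum_{x\in\mathrm{dom}(\pi)}\norm{x-\pi(x)}\Bigr\},
\]
where $\pi$ runs through all isomorphisms from an induced subgraph of $g$ onto an induced subgraph of $g'$. Composing such maps shows that $\dd$ is a metric. It is separable, invariant under isometries and subadditive under disjoint unions, and deleting $k$ vertices moves a graph by distance $k$. We write $W(X,Y)$ for the Wasserstein distance of order $1$ between the laws of $X$ and $Y$ with respect to $\dd$. By Kantorovich--Rubinstein duality, $W(X,Y)$ is the supremum of $\E f(X)-\E f(Y)$ over all $1$-Lipschitz functions $f$.

Consider the GOSPA metrics used by Schuhmacher and Wirth (2024), with a truncated Euclidean vertex metric and an edge metric that records presence or absence. Completing $\pi$ to a full assignment shows that they are at most a constant times $\dd(g,g')/\max\{\#g,\#g'\}$. So our results imply GOSPA bounds. We work with $\dd$ because it remains sensitive to the edges of sparse graphs.

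\begin{lemma}\label{le:local}
Let $U$ be a finite union of disjoint cubes of side length at least $1$, and set $c_0=1+2\sqrt d$. Then for all $g,g'\in\G$,
\[
  \int_{\R^d}\dd(g_{U+u},g'_{U+u})\,du\le c_0\,|U|\,\dd(g,g').
\]
\end{lemma}

\begin{proof}
Restrict an optimal $\pi$ to the pairs that lie in $U+u$. An unmatched vertex contributes $|U|$ to the integral. A matched pair $(x,y)$ contributes at most $|U|\,\norm{x-y}+|(x-U)\triangle(y-U)|$, and the last term is at most $2\sqrt d\,|U|\,\norm{x-y}$.
\end{proof}

\subsection{Generalised random geometric graphs}

A \emph{model of range $R$} is a pair $(\lambda,\kappa)$ of measurable, translation invariant functions of the following kind. The conditional intensity $\lambda(x\mid\xi)\ge0$ is bounded, depends on $\xi$ only through $\xi\cap\Ball(x,R)$, and satisfies
\[
  \lambda(x\mid\xi)\,\lambda(y\mid\xi\cup\{x\})=\lambda(y\mid\xi)\,\lambda(x\mid\xi\cup\{y\}).
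\]
The connection function $\kappa(x,y)\in[0,1]$ is symmetric and vanishes for $\norm{x-y}>R$.

For a bounded Borel set $B$ and a boundary configuration $\zeta\subset B^c$, the \emph{generalised random geometric graph} $H^\zeta_B$ is defined as follows. Its vertex process has a density with respect to the unit rate Poisson process on $B$, whose value at $\{x_1,\dots,x_k\}$ is proportional to $\prod_{i}\lambda(x_i\mid\zeta\cup\{x_1,\dots,x_{i-1}\})$. Given the vertices, the edges are independent with probabilities $\kappa$. A \emph{Gibbs graph} of the model is a graph on all of $\R^d$ whose vertex process satisfies the Georgii--Nguyen--Zessin (GNZ) equation for $\lambda$ and whose edges are drawn in the same way. Stationary Gibbs graphs exist; see Dereudre (2019).

We call a model a \emph{distance model} if
\begin{equation}\label{eq:distance}
  \lambda(x\mid\xi)=z\prod_{y\in\xi}\one\{\norm{x-y}\in A_V\},\qquad
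  \kappa(x,y)=\one\{\norm{x-y}\in A_E\},
\end{equation}
where $z>0$ and $A_V,A_E$ are finite unions of intervals. Its vertex process is an inhibitory pairwise interaction process.

\subsection{Stein discrepancy}

Fix a model, and let $X=(\Xi,\Sigma)$ be any random graph in $\mcx_n$ with $\E\#X<\infty$. Denote by $X^{+x}$ the graph obtained by adding the vertex $x$ and joining it to each $y\in\Xi$ independently with probability $\kappa(x,y)$. For Borel sets $B\subset\mcx_n$, define
\begin{equation}\label{eq:Delta}
  \Delta(X;B)=\sup_{|h|\le1}\Bigl|\E\sum_{x\in\Xi\cap B}h(x,X)-\E\int_B h(x,X^{+x})\,\lambda(x\mid\Xi)\,dx\Bigr|,
\end{equation}
and set $\Delta(X)=\Delta(X;\mcx_n)$. This is the total variation of a finite signed measure on $B\times\G$, so it is additive in $B$. It measures by how much $X$ violates the graph GNZ formula of Schuhmacher and Wirth (2024, Section~3) for the model. The vertex and edge error terms in their main theorem serve to bound exactly this difference. By the GNZ equation, $\Delta(H^\emptyset_{\mcx_n})=0$.

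\begin{definition}\label{def:approx}
A model \emph{$\eps$-approximates} $G$ if there are $L,n_0<\infty$ such that
\begin{equation}\label{eq:steinbound}
  W(X,G_{\mcx_n})\le\eps\,n^d+L\,\Delta(X)
\end{equation}
for all $n\ge n_0$ and all random graphs $X$ in $\mcx_n$ with $\E\#X<\infty$.
\end{definition}

Thus $L$ plays the role of a Stein factor that does not depend on the window. The definition controls all stationary phases of the model at once.

\begin{lemma}\label{le:phases}
If a model $\eps$-approximates $G$, then each of its stationary Gibbs graphs $Y$ satisfies $W(Y_V,G_V)\le c_0\,\eps\,|V|$ for every cube $V$ of side length at least $1$.
\end{lemma}

\begin{proof}
By the GNZ equation for $Y$, only locations within distance $R$ of the boundary of $\mcx_n$ contribute to $\Delta(Y_{\mcx_n})$, which is therefore of order at most $n^{d-1}$. Hence $W(Y_{\mcx_n},G_{\mcx_n})\le(\eps+o(1))n^d$. Apply Lemma~\ref{le:local} to a nearly optimal coupling, restrict the integral to those $u$ with $V+u\subset\mcx_n$, and use stationarity.
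\end{proof}

\section{Poisson Factors and Block Independence}\label{sec:factors}

For $s\ge1$, define
\[
  \beta(s)=\sup\frac{1}{ks^d}\,W\Bigl(G_{V_1\cup\dots\cup V_k},\ \bigsqcup_{i=1}^kG^i_{V_i}\Bigr),\qquad
  \gamma(s)=s^{-d}\,\E\bigl|\#G_{(0,s)^d}-\rho s^d\bigr|,
\]
where the supremum is over all $k\ge1$ and all disjoint cubes $V_1,\dots,V_k$ of side length $s$. A Poisson factor is ergodic, so it satisfies $\gamma(s)\to0$ by the mean ergodic theorem. We call a random graph \emph{$r$-dependent} if it has no edge longer than $r$ and its restrictions to any two sets at distance greater than $r$ are independent.

The next result is a version for graphs of the characterisation by Shields (1979), and belongs to the theory of Ornstein and Weiss (1987). We give a direct proof.

\begin{proposition}\label{prop:factor}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $G$ is a Poisson factor.
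\item[(ii)] For every $\eps>0$ there is an $r$ such that, for all large $n$, some $r$-dependent random graph $X$ in $\mcx_n$ satisfies $W(X,G_{\mcx_n})\le\eps n^d$.
\item[(iii)] $\beta(s)\to0$ as $s\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $G=F(\Pi)$. Since degrees are finite, the intensity of vertices with an edge longer than $\sqrt t$ tends to $0$ as $t\to\infty$. For large $t$, the expected number of vertices in $V=(0,t)^d$ that have a neighbour outside $V$ is therefore at most $\eps t^d/4$. By separability, we can approximate $G_V$ in mean by a random graph in $V$ with finitely many values. Approximating the corresponding events by local ones, we find a random graph $Y$ in $V$ that depends only on $\Pi$ in a bounded set and satisfies $\E\,\dd(Y,G_V)\le\eps t^d/4$. Apply the rule defining $Y$ in each cube $tj+V\subset\mcx_n$, $j\in\Z^d$, and let $X$ be the disjoint union of the results. Then $X$ is $r$-dependent with $r$ not depending on $n$, and $\E\,\dd(X,G_{\mcx_n})\le\frac34\eps n^d+O(n^{d-1})$.

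(ii)$\Rightarrow$(iii). Fix $\eps$ and $r$ as in (ii), and let $V_1,\dots,V_k$ be disjoint cubes of side length $s\ge2r+1$. Let $V_i'$ be the concentric cubes of side length $s-2r$, and let $U$ be their union. Take $n$ so large that $\{u:U+u\subset\mcx_n\}$ has volume at least $n^d/2$, and couple $X$ and $G$ with $\E\,\dd(X,G_{\mcx_n})\le2\eps n^d$. By Lemma~\ref{le:local}, there is a $u$ such that
\[
  \E\,\dd(G_{U+u},X_{U+u})+\sum_{i=1}^k\E\,\dd(G_{V_i'+u},X_{V_i'+u})\le8c_0\,\eps\,ks^d .
\]
The graph $X_{U+u}$ is the disjoint union of the independent graphs $X_{V'_i+u}$. By the triangle inequality and stationarity, $W(G_U,\bigsqcup_iG^i_{V'_i})\le8c_0\eps ks^d$. Restoring the vertices in the sets $V_i\setminus V_i'$ on both sides gives
\begin{equation}\label{eq:beta}
  \beta(s)\le8c_0\,\eps+4d\rho\,r/s .
\end{equation}

(iii)$\Rightarrow$(i). Choose $s_k\ge1$ with $\beta(s_k)\le2^{-k}$ and $s_{k+1}\ge2^ks_k$. Using the marks, extract from $\Pi$ independent marked Poisson processes $\Pi_1,\Pi_2,\dots$ of small intensities. For each $x\in\Pi_k$, keep those cubes $x+s_k(j+(0,1)^d)$, $j\in\Z^d$, that lie in the Voronoi cell of $x$. If the intensity of $\Pi_k$ is small enough, this gives a stationary family $\mcv_k$ of disjoint cubes with volume fraction at least $1-2^{-k}$. The marks provide every cube with its own independent uniform variable.

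We construct Poisson factors $X^k$ such that, given the unmarked processes, $X^k$ is a disjoint union of independent graphs with the laws of $G_V$, $V\in\mcv_k$. For $k=1$, sample these graphs from the uniform variables. Given $X^k$ and $V\in\mcv_{k+1}$, let $U(V)$ be the union of the cubes of $\mcv_k$ contained in $V$. Given the unmarked processes,
\[
  W\bigl(X^k_{U(V)},G_V\bigr)\le2^{-k}|V|+\rho\,|V\setminus U(V)| .
\]
Use the uniform variable of $V$ to sample $X^{k+1}_V$ from an optimal coupling, given $X^k_{U(V)}$. The coupling can be chosen as a measurable function of the position of $U(V)$ relative to $V$, by Villani (2009, Corollary~5.22) applied in the completion of $\G$. Different cubes $V$ use independent inputs, so $X^{k+1}$ has the required law.

The union of the sets $U(V)$ has volume fraction $1-O(2^{-k})$. Let $V_0$ be a fixed cube of side length at least $1$. Applying Lemma~\ref{le:local} to each pair $X^k_{U(V)},X^{k+1}_V$ and using stationarity, we obtain $\E\,\dd(X^k_{V_0},X^{k+1}_{V_0})=O(2^{-k})$. Hence $X^k_{V_0}$ converges almost surely in the completion of $\G$. The limit has the law of $G_{V_0}$, because $V_0$ lies in a single cube of $\mcv_k$ with probability tending to $1$. Letting $V_0$ increase to $\R^d$, we see that the vertex and edge sets of $X^k$ converge vaguely, almost surely, to a graph with the law of $G$. Taking this limit commutes with translations.
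\end{proof}

\section{Stein's Method for Poisson Factors}\label{sec:stein}

We can now state the main result.

\begin{theorem}[Universality]\label{thm:main}
Let $G$ be a stationary spatial random graph in $\R^d$, $d\ge2$, with positive and finite vertex intensity.
\begin{enumerate}
\item[a)] There is, for every $\eps>0$, a model that $\eps$-approximates $G$ if and only if $G$ is a Poisson factor.
\item[b)] There is, for every $\eps>0$, a distance model that $\eps$-approximates $G$ if and only if $G$ is an isotropic Poisson factor.
\end{enumerate}
\end{theorem}

The existence statements follow from a bound in terms of the range.

\begin{theorem}\label{thm:range}
There is a constant $m_d$, depending only on $d$, with the following property. Let $G$ be a Poisson factor, let $s\ge1$ satisfy $\rho s^d\ge m_d$, and let
\[
  \eps>\eps(s):=\beta(s)+\gamma(s)+(d+2)\,s^{-d}.
\]
Then some model of range $R=6\sqrt d\,s$ $\eps$-approximates $G$. If $G$ is isotropic, it can be chosen as a distance model.
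\end{theorem}

Fix $G$ and $s$ as in Theorem~\ref{thm:range}, and set
\[
  Q=(0,s)^d,\qquad D=\sqrt d\,s,\qquad R=6D,\qquad m=\lceil\rho s^d\rceil,\qquad m'=m+d+1 .
\]
We choose, in this order, a large integer $N$, a finite set $S$ of sites, a small $\delta>0$ and a large activity $z$. Constants denoted by $C$ depend only on $d,s,\rho$ and may change from line to line. In Sections~\ref{ssec:labels}--\ref{ssec:block}, the symbols $O(\cdot)$ and $o(1)$ refer to $\delta\to0$ with $N$ and $S$ fixed. They are uniform in all point configurations, and all statements are meant for sufficiently small $\delta$. We assume that $G$ is isotropic until the proof of Theorem~\ref{thm:range}.

\subsection{Labels from distances}\label{ssec:labels}

By deleting vertices or adding isolated ones, we turn $G_Q$ into a graph in $Q$ with exactly $m$ vertices, at expected cost at most $\gamma(s)s^d+1$. By separability, there are graphs $g_1,\dots,g_K$ in $Q$ with $m$ vertices each, not necessarily distinct, such that
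\begin{equation}\label{eq:list}
  W(G_Q,g_I)\le\gamma(s)s^d+1+1/N\qquad\text{for $I$ uniform on $\{1,\dots,K\}$.}
\end{equation}
Define the \emph{cells} $Q_j=(1+1/N)\,s\,j+Q$ for $j\in\{0,\dots,N-1\}^d$. Distinct cells have distance at least $s/N$. Place in each cell $d+1$ \emph{anchors} $a_{j,0},\dots,a_{j,d}$ and the translates of all the graphs $g_1,\dots,g_K$. Then perturb all these points within their cells, so that their coordinates become algebraically independent over $\mathbb Q$ and each translate moves by at most $1/N$ in the metric $\dd$. The perturbed translates $g_{j,1},\dots,g_{j,K}$ are called \emph{patterns}, and their vertices \emph{decorations}. Anchors and decorations together form the set $S$ of \emph{sites}.

By algebraic independence, any $d+1$ sites are affinely independent, and distinct pairs of sites have distinct distances. For small $\delta$, the closed intervals of radius $\delta$ around these distances are disjoint and do not contain $0$. A \emph{labelling} of a finite set $Y\subset\R^d$ is an injection $\ell\colon Y\to S$ that preserves all distances up to an error of at most $\delta$. The distance $\norm{y-y'}$ determines the pair $\{\ell(y),\ell(y')\}$, so a set of at least three points has at most one labelling.

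Part a) of the next lemma is a variant of results of Boutin and Kemper (2004) and Gkioulekas et al.\ (2020). We include a proof because our distances are inexact and could a priori be repeated.

\begin{lemma}\label{le:rigid}\
\begin{enumerate}
\item[a)] Let $Y$ be a finite set of at least $d+3$ points, and suppose that each distance in $Y$ is within $\delta$ of a distance between two distinct sites. Then $Y$ has a labelling.
\item[b)] Let $0<t\le t'\le\delta$. Suppose that the distances between points $x_0,\dots,x_d$ agree up to $t$ with those between distinct sites $a_0,\dots,a_d$. Then there is an isometry $T$ with $\norm{x_i-Ta_i}=O(t)$ for all $i$, and any two such isometries differ by $O(t)$ on all cells. If $v\in S$ and $\bigl|\norm{y-x_i}-\norm{v-a_i}\bigr|\le t'$ for all $i$, then $\norm{y-Tv}=O(t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Assign to each pair $\{y,y'\}\subset Y$ the pair of sites $e(y,y')$ whose distance is within $\delta$ of $\norm{y-y'}$. Let $Z\subset Y$ have $d+2$ points, and let $\mathcal E$ be the set of pairs of sites assigned to pairs in $Z$. The Cayley--Menger determinant of $Z$ is an integer polynomial in the squared distances. It is a non-zero multiple of the squared $(d+1)$-dimensional volume of the simplex $Z$, so it vanishes. If we replace each distance by the assigned site distance, the value becomes $O(\delta)$. Only finitely many values can arise in this way, so the value is $0$.

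Regard the determinant as a polynomial with one variable for each element of $\mathcal E$. It is not the zero polynomial, since setting all variables equal to $1$ gives the determinant of a regular simplex. Hence the squared lengths of the pairs in $\mathcal E$ are algebraically dependent. Let $\mathcal E_0\subset\mathcal E$ be a minimal dependent set, with a non-trivial relation $P=0$. As the coordinates are algebraically independent, this relation holds for all positions of the sites.

Suppose that a site $v$ has degree $p\in\{1,\dots,d\}$ in the graph $\mathcal E_0$. The vectors from $v$ to its neighbours are linearly independent. Moving $v$ therefore moves these $p$ squared lengths through an open set while the others stay fixed. So all coefficients of $P$, viewed as a polynomial in these $p$ variables, vanish at the other squared lengths. This contradicts minimality. Thus $\mathcal E_0$ has minimum degree at least $d+1$. Since it has at most $\binom{d+2}{2}$ edges, it is a complete graph on $d+2$ sites. We conclude that $e$ maps the pairs in $Z$ bijectively onto the edges of a complete graph.

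Any two pairs in $Y$ lie in a common $Z$, because $d+2\ge4$. So $e$ is injective. Any triple in $Y$ is the intersection of the sets $Z$ containing it. By injectivity, the image of its three pairs is an intersection of complete graphs, and is therefore a triangle. For fixed $y$, the pairs $e(y,y')$, $y'\ne y$, thus intersect pairwise. There are at least four of them, so they have a common site $\ell(y)$. If $\ell(y)=\ell(y')$ for some $y\ne y'$, then all three edges of a triangle would contain this site, which is impossible. Hence $\ell$ is injective and $e(y,y')=\{\ell(y),\ell(y')\}$.

b) The Gram matrices of $(x_i-x_0)_{i\ge1}$ and $(a_i-a_0)_{i\ge1}$ differ by $O(t)$. The linear map $\Phi$ that sends $a_i-a_0$ to $x_i-x_0$ therefore satisfies $\Phi^\top\Phi=\mathrm{Id}+O(t)$, and its polar decomposition yields $T$. The comparison of two such isometries follows from affine independence. For the last claim, note that
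\[
  2\langle y-x_0,x_i-x_0\rangle=\norm{y-x_0}^2+\norm{x_i-x_0}^2-\norm{y-x_i}^2,\qquad 1\le i\le d,
\]
is a linear system for $y$ with bounded inverse, which $Tv$ solves up to an error $O(t')$.
\end{proof}

In particular, a labelled set $Y$ of at least $d+1$ points has a \emph{frame}, that is, an isometry $T$ with $\norm{y-T\ell(y)}=O(\delta)$ for all $y\in Y$.

\subsection{Construction of the model}\label{ssec:model}

Call two distinct sites \emph{compatible} unless they belong to different patterns of the same cell. A cell contains at most $m'$ pairwise compatible sites, and $m'$ such sites consist of all its anchors and one whole pattern. For a decoration $v$ in $Q_j$, define the bounded polytope
\[
  P_v=\bigl\{h\in\R^d:|\langle h,v-a_{j,i}\rangle|\le\norm{v-a_{j,i}}\text{ for }0\le i\le d\bigr\},
\]
and set $w_v=|P_v|^{-1/d}$. The \emph{tolerance} of a compatible pair $\{u,v\}$ is
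\[
  \tau(u,v)=\begin{cases}
    \delta^3 & \text{if $u$ and $v$ are both anchors,}\\
    w_v\delta^2 & \text{if $u$ is an anchor and $v$ is a decoration in the same cell,}\\
    \delta & \text{otherwise.}
  \end{cases}
\]
We use the distance model \eqref{eq:distance} with
\begin{align*}
  A_V&=(R,\infty)\ \cup\bigcup_{\{u,v\}\text{ compatible}}\bigl[\norm{u-v}-\tau(u,v),\ \norm{u-v}+\tau(u,v)\bigr],\\
  A_E&=\bigcup_{\{u,v\}\text{ edge of a pattern}}\bigl[\norm{u-v}-\delta,\ \norm{u-v}+\delta\bigr].
\end{align*}
A configuration is \emph{admissible} if all its distances lie in $A_V$. Lemma~\ref{le:rigid} has two consequences that we use repeatedly.
\begin{enumerate}
\item[(A1)] An admissible set of at least $d+3$ points with diameter at most $R$ has a labelling. The labels are pairwise compatible, and each distance is preserved up to the tolerance of its labels.
\item[(A2)] An admissible set of diameter at most $D$ has at most $c_1m'$ points, where $c_1$ depends only on $d$. Indeed, if (A1) applies, then its labels lie in at most $c_1$ cells.
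\end{enumerate}

Let $\xi$ be admissible. A \emph{cluster} of $\xi$ is a maximal subset $\Gamma\subset\xi$ of at least $d+3$ points that has a labelling by sites of a single cell $Q_{j(\Gamma)}$. Choose a frame $T_\Gamma$ and set $V_\Gamma=T_\Gamma Q_{j(\Gamma)}$. Since the cells are open, $\Gamma\subset V_\Gamma$. By (A1), a cluster has at most $m'$ points, and we call it \emph{complete} if it has exactly $m'$. For a complete cluster, we take $T_\Gamma$ to be a measurable function of its anchor points $x_0,\dots,x_d$ that fits them up to $O(\delta^3)$.

The cubes $V_\Gamma$ of distinct clusters are disjoint. Indeed, suppose that $V_\Gamma$ meets $V_{\Gamma'}$. Then $\Gamma\cup\Gamma'$ has a labelling by (A1), which extends both given labellings by uniqueness. So the two frames differ by $O(\delta)$. As distinct cells have positive distance, $j(\Gamma)=j(\Gamma')$, and maximality gives $\Gamma=\Gamma'$.

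For a complete cluster $\Gamma$ and a decoration $v$ in the cell $Q_j$, $j=j(\Gamma)$, define the \emph{well}
\[
  U_v(\Gamma)=\bigl\{y:\bigl|\norm{y-x_i}-\norm{v-a_{j,i}}\bigr|\le w_v\delta^2\text{ for }0\le i\le d\bigr\}.
\]
By Lemma~\ref{le:rigid}b, its points have the form $y=T_\Gamma(v+\delta^2h)$ with $h=O(1)$. For any such $y$,
\[
  \norm{y-x_i}=\norm{v-a_{j,i}}+\delta^2\,\frac{\langle h,v-a_{j,i}\rangle}{\norm{v-a_{j,i}}}+O(\delta^3).
\]
The set of $h$ that correspond to the well thus lies between $(w_v-O(\delta))P_v$ and $(w_v+O(\delta))P_v$. By the choice of $w_v$,
\begin{equation}\label{eq:wells}
  U_v(\Gamma)\subset\Ball\bigl(T_\Gamma v,O(\delta^2)\bigr)\subset V_\Gamma,\qquad |U_v(\Gamma)|=(1+o(1))\,\delta^{2d}.
\end{equation}

\subsection{Bounds in a single block}\label{ssec:block}

Let $M=(N+3)s+2R$ and $B=(0,M)^d$. The goal of this subsection is the following bound, which is uniform in the boundary condition.

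\begin{proposition}\label{prop:block}
If $\delta$ is small enough and $z$ is then large enough, we have
\[
  W(H^\zeta_B,G_B)\le\bigl(\eps(s)+C/N\bigr)\,|B|\qquad\text{for all }\zeta\subset B^c .
\]
\end{proposition}

We need two auxiliary lemmas. Let $\xi\subset B$ be admissible. A point of $\xi$ that lies in no complete cluster is a \emph{defect}. Let $F\subset\R^d$ consist of $B^c$, the defects, and all locations at distance greater than $D$ from the cubes of all complete clusters. A complete cluster is \emph{good} if its cube has distance greater than $R$ from $F$.

\begin{lemma}\label{le:count}
If $\xi$ has at least $m'N^d$ points, then it has at least $N^d-CN^{d-1}$ good clusters, and at most $CN^{d-1}$ of its points lie outside good clusters.
\end{lemma}

\begin{proof}
Call a point of $\xi$ \emph{stray} if it lies in no cluster at all. A set of diameter at most $D$ contains at most $c_1(d+2)$ stray points, since otherwise $d+3$ of them would be labelled by sites of one cell.

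We claim that, for every stray point $x$,
\begin{equation}\label{eq:stray}
  \Bigl|\Ball(x,D)\setminus\bigcup_\Gamma V_\Gamma\Bigr|\ge s^d .
\end{equation}
This is clear if no cube $V_\Gamma$ meets $\Ball(x,D)$. Otherwise $Y=\xi\cap\Ball(x,2D)$ contains a cluster, so it has a labelling $\ell$ and a frame $T$. Let $Q_j$ be the cell of $\ell(x)$. Then $x\in TQ_j\subset\Ball(x,D)$. If some $V_\Gamma$ met $TQ_j$, we would have $\Gamma\subset Y$ and $T_\Gamma=T+O(\delta)$, hence $j(\Gamma)=j$. But then $x\in\Gamma$ by maximality. So $TQ_j$ meets no $V_\Gamma$, which proves \eqref{eq:stray}.

Let $B^+=(-D,M+D)^d$ and $q=|B^+|/s^d$, so that $N^d\le q\le N^d+CN^{d-1}$. Let $p$ be the number of clusters and $p'$ the number of incomplete clusters. The cubes $V_\Gamma$ are disjoint subsets of $B^+$ and leave the volume $(q-p)s^d$ uncovered. Summing \eqref{eq:stray} over $x$ and using the first observation, we see that there are at most $c_2(q-p)$ stray points, with $c_2$ depending only on $d$. Therefore
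\[
  m'N^d\le m'p-p'+c_2(q-p),\quad\text{that is,}\quad (m'-c_2)(q-p)+p'\le m'(q-N^d).
\]
We fix $m_d=c_2+2$, so that $m'-c_2\ge1$. Then $q-p$ and $p'$ are at most $CN^{d-1}$. Hence so are the number of defects and the volume of the set $Z$ of locations in $B^+$ not covered by cubes of complete clusters.

Since the cubes are disjoint, at most $CN^{d-1}$ of them are within distance $R$ of $B^c$ or of a defect. For any other complete cluster that is not good, the ball of radius $R+3D$ around the centre of its cube contains a part of $Z$ of volume at least $s^d$. These balls have bounded overlap, so there are at most $C|Z|\le CN^{d-1}$ such clusters.
\end{proof}

The \emph{skeleton} of $\xi$ consists of the configuration obtained by removing the $m$ decoration points from each good cluster, together with the list of the anchor points of the good clusters. A \emph{filling} of the skeleton chooses, for each good cluster $\Gamma$, a pattern $g_{j(\Gamma),k}$ and one point in the well $U_v(\Gamma)$ for each vertex $v$ of this pattern.

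\begin{lemma}\label{le:filling}
The admissible configurations with the same skeleton as $\xi$ are exactly those obtained by adding a filling to this skeleton. Two points of a filling have their distance in $A_E$ if and only if they belong to the same cluster and their labels are adjacent in the chosen pattern.
\end{lemma}

\begin{proof}
Every admissible configuration with this skeleton arises from a filling, by (A1). Conversely, add a filling to the skeleton. Within one cluster, the constraints between anchors and decorations hold by the definition of the wells. Those between two decorations hold by \eqref{eq:wells}, because their tolerance is $\delta$.

Now let $y$ be a new point in a good cluster $\Gamma$, and let $y'$ be an old or new point outside this cluster with $\norm{y-y'}\le R$. Then $y'$ is not a defect, so it lies in the cube of a complete cluster $\Gamma'\ne\Gamma$ of $\xi$. The midpoint of $y$ and $y'$ is not in $F$, so it is within distance $D$ of the cube of a complete cluster $\Gamma''$ of $\xi$. In the original configuration $\xi$, both $\Gamma\cup\Gamma''$ and $\Gamma'\cup\Gamma''$ have diameter at most $R/2+3D=R$. Pairs of anchors have tolerance $\delta^3$, so (A1) and Lemma~\ref{le:rigid}b show that $T_\Gamma$, $T_{\Gamma''}$ and $T_{\Gamma'}$ differ by $O(\delta^3)$ on all cells.

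Since $V_\Gamma$ and $V_{\Gamma'}$ are disjoint, it follows that $j(\Gamma)\ne j(\Gamma')$. Thus the labels of $y$ and $y'$ are compatible, have tolerance $\delta$ and do not form an edge of a pattern. By \eqref{eq:wells}, $\norm{y-y'}$ differs from the distance of the labels by $O(\delta^2)$. So it lies in $A_V\setminus A_E$. This proves admissibility, and also the statement about $A_E$, as $A_E\subset(0,R)$.

In the new configuration, the refilled sets and the unchanged complete clusters are complete clusters. Any further complete cluster would be disjoint from these. It would then consist of defects of $\xi$ and be a complete cluster of $\xi$, which is impossible. Hence the cubes of the complete clusters and the set $F$ are unchanged, and so is the skeleton.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Translate the union of the cells into $B$ so that it has distance at least $R+s$ from $B^c$. Select all anchors and one pattern in every cell, and put one point within $\delta^3/2$ of each selected site. This gives a set of admissible configurations of positive measure, each with $m'N^d$ points and without interaction with $\zeta$. Their total Gibbs weight is a positive constant times $z^{m'N^d}$. For $z\ge1$, the configurations with fewer points have total weight at most a constant times $z^{m'N^d-1}$. Neither constant depends on $\zeta$. So we can choose $z$ such that
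\[
  \Prob\bigl(\#H^\zeta_B<m'N^d\bigr)\le1/N\qquad\text{for all }\zeta .
\]
By (A2), $\#H^\zeta_B\le C|B|$. This event therefore contributes at most $C|B|/N$ to the distance.

The skeleton determines the number of points. Condition on a skeleton for which this number is at least $m'N^d$, and let $k$ be the number of good clusters. By Lemma~\ref{le:filling}, and because the points of a filling have distance greater than $R$ from $B^c$, all fillings have the same positive Gibbs density. By Fubini's theorem, the filling is uniformly distributed with respect to Lebesgue measure. It is therefore independent between good clusters, and each pattern is chosen with probability proportional to the product of the volumes of its wells. By \eqref{eq:wells}, this probability is $(1+o(1))/K$.

Delete all vertices except those of the filling. By Lemma~\ref{le:count}, this costs at most $(d+1)k+CN^{d-1}$. By Lemma~\ref{le:filling}, what remains is a disjoint union of independent graphs, one in each good cube $V_\Gamma$. Each of them is the image of a nearly uniform pattern under $T_\Gamma$, up to displacements $O(\delta^2)$. By \eqref{eq:list} and isotropy, its distance from $G_{V_\Gamma}$ in the metric $W$ is at most $\gamma(s)s^d+1+2/N+o(1)$. Choose $\delta$ so that the last term is at most $1/N$.

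Finally, replacing the independent copies of the graphs $G_{V_\Gamma}$ by the restriction of $G$ to the union of the good cubes costs at most $\beta(s)ks^d$. Adding the rest of $G_B$ costs $\rho(|B|-ks^d)\le CN^{d-1}$. Since $ks^d\le|B|$, the sum of all these costs is at most $(\eps(s)+C/N)|B|$. The claim follows by averaging over the skeleton, using the dual form of $W$.
\end{proof}

\subsection{Wasserstein bounds}\label{ssec:wasserstein}

We now pass from exact Gibbs distributions in one block to arbitrary random graphs in a large window. Write $\eps'=\eps(s)+C/N$ for the constant in Proposition~\ref{prop:block}, and note that the proposition holds for every translate of $B$.

\begin{lemma}\label{le:stein}
There is an $L_0<\infty$, not depending on $n$, with the following property. Let $B'\subset\mcx_n$ be a translate of $B$, and let $X$ be a random graph in $\mcx_n$ with $\E\#X<\infty$. Let $f(g,g')$ be measurable and $1$-Lipschitz in $g$, with $\E f(G_{B'},g')=0$ for every $g'$. Then
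\[
  \E f\bigl(X_{B'},X_{\mcx_n\setminus B'}\bigr)\le\eps'|B|+L_0\,\Delta(X;B').
\]
\end{lemma}

\begin{proof}
Let $\nu_k$ be the law of $X$ restricted to the event that $B'$ contains exactly $k$ vertices. For $g=(\xi,\sigma)$, define the birth kernel
\[
  J(g,\cdot)=\int_{B'}\Prob(g^{+x}\in\cdot)\,\lambda(x\mid\xi)\,dx,
\]
which has total mass at most $a=z|B|$. Write $\Delta=\Delta(X;B')$ and $\Delta_k=\norm{k\nu_k-\nu_{k-1}J}$, where $\norm{\cdot}$ is the total variation norm. Using functions $h$ in \eqref{eq:Delta} that do not depend on $x$, we obtain $\sum_{k\ge1}\Delta_k\le\Delta$.

Set $\tilde\nu_k=\nu_0J^k/k!$ and $e_k=\norm{\nu_k-\tilde\nu_k}$. Then $e_0=0$ and $ke_k\le\Delta_k+ae_{k-1}$. By induction, $e_k\le\sum_{j=1}^k\Delta_j\,a^{k-j}/(k-j)!$, and hence
\[
  \sum_ke_k\le e^a\Delta,\qquad\sum_kk\,e_k\le(1+ae^a)\Delta .
\]
The measure $\tilde\nu=\sum_k\tilde\nu_k$ has total mass at most $1+e^a\Delta$. Under $\tilde\nu$, given the graph outside $B'$ with vertex set $\zeta$, the graph inside $B'$ has the law of $H^\zeta_{B'}$. Proposition~\ref{prop:block} thus gives $\int f\,d\tilde\nu\le\eps'|B|(1+e^a\Delta)$. Since $|f(g,g')|\le\#g+\rho|B|$, the claim holds with $L_0=1+\bigl(a+(\eps'+\rho)|B|\bigr)e^a$.
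\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Suppose first that $G$ is isotropic. Let $B_1,\dots,B_p$ be the cubes $Mj+B$, $j\in\Z^d$, contained in $\mcx_n$. Given $X=(\Xi,\Sigma)$, set $X^*=\bigsqcup_iX_{B_i}$ and $G^*=\bigsqcup_iG^i_{B_i}$, with the copies $G^i$ independent of $X$.

Call a vertex $x$ of $X$ \emph{illegal} if $\lambda(x\mid\Xi\setminus\{x\})=0$ or if $x$ has an edge longer than $R$. Taking for $h$ the indicator of this property in \eqref{eq:Delta}, we see that the expected number of illegal vertices is at most $\Delta(X)$. The other vertices form an admissible configuration. For large $n$, (A2) shows that at most $Cn^d/N$ of them lie outside the cubes $B_i$ or within distance $R$ of their boundaries. After deleting these and the illegal vertices, $X$ and $X^*$ coincide. Together with the definition of $\beta$, this gives, for large $n$,
\begin{equation}\label{eq:cut}
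  W(X,X^*)\le Cn^d/N+2\Delta(X),\qquad W(G^*,G_{\mcx_n})\le\bigl(\beta(M)+1/N\bigr)n^d .
\end{equation}

Let $\psi\colon\G\to\R$ be $1$-Lipschitz. Write $\E\psi(X^*)-\E\psi(G^*)$ as a telescoping sum by exchanging one cube at a time. The $i$th term equals $\E f_i(X_{B_i},X_{\mcx_n\setminus B_i})$, where
\[
  f_i(g,g')=\E\,\psi\Bigl(\bigsqcup_{l<i}g'_{B_l}\sqcup g\sqcup\bigsqcup_{l>i}G^l_{B_l}\Bigr)-\E\,\psi\Bigl(\bigsqcup_{l<i}g'_{B_l}\sqcup\bigsqcup_{l\ge i}G^l_{B_l}\Bigr).
\]
Lemma~\ref{le:stein} applies to each $f_i$. By the additivity of $\Delta(X;\cdot)$, we obtain $W(X^*,G^*)\le\eps'n^d+L_0\Delta(X)$. Combining this with \eqref{eq:cut} yields
\[
  W(X,G_{\mcx_n})\le\bigl(\eps(s)+C/N+\beta(M)\bigr)n^d+(L_0+2)\,\Delta(X).
\]
By Proposition~\ref{prop:factor}, $\beta(M)\to0$ as $N\to\infty$. So \eqref{eq:steinbound} holds if $N$ was chosen large enough.

If $G$ is not isotropic, we add one constraint. Call $\{x_0,\dots,x_d\}$ \emph{misaligned} if, for some $j$, the map $x_i\mapsto a_{j,i}$ is a labelling and
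\[
  \max_i\norm{(x_i-x_0)-(a_{j,i}-a_{j,0})}>\delta .
\]
Set $\lambda(x\mid\xi)=0$ also when $x$ forms a misaligned set with $d$ points of $\xi$. This is again a model of range $R$. The configurations at the beginning of the proof of Proposition~\ref{prop:block} contain no misaligned set, by uniqueness of labellings. No point of a filling belongs to a misaligned set, because its distance to any point within range $R$ corresponds to a pair of sites that contains a decoration. So all fillings still have the same positive density.

Isotropy was used only to identify the law of $T_\Gamma(G_{Q_{j(\Gamma)}})$ with that of $G_{V_\Gamma}$. Under the new constraint, the frame of a complete cluster differs from a translation by $O(\delta)$ on all cells. By stationarity, the two laws are then at distance $O(\delta)$ in the metric $W$. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
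For a Poisson factor we have $\eps(s)\to0$ by Section~\ref{sec:factors}. So Theorem~\ref{thm:range} gives both existence statements.

Conversely, suppose that a model of range $R$ $\eps$-approximates $G$. Let $U$ be the union of the cubes $(t+2R)j+(0,t)^d$, $j\in\Z^d$, contained in $\mcx_n$, and let $X=H^\emptyset_U$. This graph is a disjoint union of independent graphs in the cubes, so it is $2\sqrt d\,t$-dependent. By the GNZ equation, $\Delta(X)\le\norm{\lambda}_\infty|\mcx_n\setminus U|$. If we choose $t$ large, then $L\Delta(X)\le\eps n^d$ for all large $n$, and \eqref{eq:steinbound} gives $W(X,G_{\mcx_n})\le2\eps n^d$. If such a model exists for every $\eps$, Proposition~\ref{prop:factor} shows that $G$ is a Poisson factor.

Finally, a distance model has an isotropic Gibbs graph, obtained by applying a uniformly random orthogonal map to a stationary one. If the model $\eps$-approximates $G$, Lemma~\ref{le:phases} therefore gives $W(T(G_V),G_{TV})\le2c_0\eps|V|$ for every isometry $T$ and every cube $V$ of side length at least $1$. Letting $\eps\to0$ shows that $G$ is isotropic.
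\end{proof}

\begin{remark}
Only the range is explicit in Theorem~\ref{thm:range}. The activity, the number of intervals in $A_V$ and the factor $L$ are very large, so the construction is not meant as a practical way of fitting models. Nor do we claim that the approximating model has a unique Gibbs graph. Lemma~\ref{le:phases} says instead that all its stationary Gibbs graphs are close to $G$.
\end{remark}

\section{Applications}\label{sec:applications}

We first apply the results to graphs with dependent edges, and then to the class of pairwise interaction processes as a whole.

\subsection{Percolation graph of a Boolean model}

Attach i.i.d.\ radii to the points of a homogeneous Poisson process, and join two points if their balls overlap. If the radii have a finite $d$th moment, all degrees are finite and the resulting \emph{percolation graph} is an isotropic Poisson factor. So Theorem~\ref{thm:main}b applies, without thinning and without any concentration of the radii. For bounded radii, the following corollary gives a rate.

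\begin{corollary}
Let $G$ be isotropic and $r$-dependent, with $\E(\#G_{(0,1)^d})^2<\infty$. Then there is a constant $c$ such that, for all large $R$, some distance model of range $R$ $(c/R)$-approximates $G$.
\end{corollary}

\begin{proof}
Statement (ii) of Proposition~\ref{prop:factor} holds with $X=G_{\mcx_n}$. So $G$ is a Poisson factor, and \eqref{eq:beta} gives $\beta(s)\le4d\rho r/s$. The variance of $\#G_{(0,s)^d}$ is $O(s^d)$, so $\gamma(s)=O(s^{-d/2})$. Since $d\ge2$, we have $\eps(s)=O(1/s)$, and Theorem~\ref{thm:range} yields the claim.
\end{proof}

\begin{example}
Theorem~\ref{thm:main}b also covers the $k$-nearest neighbour graph, the Delaunay graph and the minimal spanning forest of a Poisson process. By Osada (2019), a determinantal point process with kernel $K(x-y)$ is a Poisson factor whenever $K$ is the Fourier transform of an integrable function with values in $[0,1]$. Theorem~\ref{thm:main}a therefore covers every graph with finite degrees that is built from such a process by a translation equivariant rule, including the case of projection kernels. On the other hand, Poisson factors are mixing. So for a randomly shifted lattice graph, there is an $\eps>0$ such that no model $\eps$-approximates it.
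\end{example}

\subsection{Repulsive pair interactions}

The hard constraints of a distance model are not essential. Call a model \emph{smooth and repulsive} if
\[
  \lambda(x\mid\xi)=z\exp\Bigl(-\sum_{y\in\xi}\phi(x-y)\Bigr),\qquad\kappa(x,y)=\kappa_0(x-y),
\]
where $\phi\colon\R^d\to[0,\infty)$ and $\kappa_0\colon\R^d\to[0,1]$ are smooth radial functions with compact support.

\begin{theorem}[Density of repulsive pair interactions]\label{thm:dense}
Let $G$ be any stationary isotropic spatial random graph with positive and finite vertex intensity.
\begin{enumerate}
\item[a)] If $G$ is a Poisson factor, then for every $\eps>0$ some smooth and repulsive model $\eps$-approximates $G$.
\item[b)] In general, there is a sequence of smooth and repulsive models such that any stationary Gibbs graphs $Y^1,Y^2,\dots$ of these models satisfy $W(Y^k_V,G_V)\to0$ for every cube $V$ of side length at least $1$. In particular, $Y^k$ converges to $G$ in distribution.
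\end{enumerate}
\end{theorem}

\begin{proof}
a) Take a distance model that $(\eps/2)$-approximates $G$, with activity $z$, discrepancy $\Delta$ and factor $L$. Given $\eta>0$, choose $\phi$ and $\kappa_0$ such that
\[
  \int_{\R^d}\Bigl(\bigl|e^{-\phi(x)}-\one\{\norm x\in A_V\}\bigr|+2\,\bigl|\kappa_0(x)-\one\{\norm x\in A_E\}\bigr|\Bigr)\,dx\le\eta .
\]
Let $\Delta'$ be the discrepancy for the smooth model with the same activity. Exchanging the interaction factors and the edge indicators one at a time gives $\Delta(X)\le\Delta'(X)+z\eta\,\E\#X$. Taking $h=1$ in \eqref{eq:Delta} gives $\E\#X\le zn^d+\Delta'(X)$. So it suffices to choose $\eta\le\eps/(2Lz^2)$.

b) Take a Poisson--Voronoi tessellation of intensity $1/k$. For each nucleus, take an independent copy of $G$, translate it by the nucleus and restrict it to the Voronoi cell. The disjoint union $\tilde G^k$ of these graphs is an isotropic Poisson factor of intensity $\rho$. Given that $V$ lies in a single cell, $\tilde G^k_V$ has the law of $G_V$. Hence
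\[
  W(\tilde G^k_V,G_V)\le2\rho\,|V|\;\Prob(V\text{ meets more than one cell})\longrightarrow0 .
\]
By a), choose a smooth and repulsive model that $(1/k)$-approximates $\tilde G^k$. Lemma~\ref{le:phases} then gives $W(Y^k_V,\tilde G^k_V)\le c_0|V|/k$.
\end{proof}

\begin{remark}
For graphs without edges, Theorem~\ref{thm:dense}b says that every stationary isotropic simple point process of positive and finite intensity, however clustered, is a weak limit of inhibitory pairwise interaction processes. This has a statistical consequence. Let $\psi\colon\G\to[0,1]$ be a continuous test function based on the observation of a graph in a fixed cube, and suppose that it has level $\alpha$ under all stationary Gibbs graphs of smooth and repulsive models. Then its power against every stationary isotropic $G$ is at most $\alpha$. The hypothesis of repulsive pair interactions and independent edges can thus be tested in this way only under further restrictions, for example on the activity or on the regularity of the potential.
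\end{remark}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \parsep=0pt}
\item Barbour, A.\,D. and Brown, T.\,C. (1992). Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43, 9--31.
\item Barbour, A.\,D., Fischer, A. and Reinert, G. (2026). Stein's method in network analysis. arXiv:2606.03442.
\item Boutin, M. and Kemper, G. (2004). On reconstructing $n$-point configurations from the distribution of distances or areas. \emph{Adv. Appl. Math.} 32, 709--735.
\item Cohn, H. and Kumar, A. (2009). Algorithmic design of self-assembling structures. \emph{Proc. Natl. Acad. Sci. USA} 106, 9570--9575.
\item De las Cuevas, G. and Cubitt, T.\,S. (2016). Simple universal models capture all classical spin physics. \emph{Science} 351, 1180--1183.
\item Dereudre, D. (2019). Introduction to the theory of Gibbs point processes. In \emph{Stochastic Geometry}, Lecture Notes in Math. 2237, Springer, 181--229.
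\item Gilbert, E.\,N. (1961). Random plane networks. \emph{J. Soc. Indust. Appl. Math.} 9, 533--543.
\item Gkioulekas, I., Gortler, S.\,J., Theran, L. and Zickler, T. (2020). Trilateration using unlabeled path or loop lengths. arXiv:2012.14527.
\item Israel, R.\,B. (1979). \emph{Convexity in the Theory of Lattice Gases}. Princeton University Press.
\item Kohler, T. and Cubitt, T. (2019). Translationally invariant universal classical Hamiltonians. \emph{J. Stat. Phys.} 176, 228--261.
\item Ornstein, D.\,S. (1974). \emph{Ergodic Theory, Randomness, and Dynamical Systems}. Yale University Press.
\item Ornstein, D.\,S. and Weiss, B. (1987). Entropy and isomorphism theorems for actions of amenable groups. \emph{J. Analyse Math.} 48, 1--141.
\item Osada, S. (2019). Isomorphisms between determinantal point processes with translation invariant kernels and Poisson point processes. arXiv:1909.06973.
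\item Penrose, M. (2003). \emph{Random Geometric Graphs}. Oxford University Press.
\item Schuhmacher, D. and Stucki, K. (2014). Gibbs point process approximation: total variation bounds using Stein's method. \emph{Ann. Probab.} 42, 1911--1951.
\item Schuhmacher, D. and Wirth, L.\,C. (2024). Stein's method for spatial random graphs. arXiv preprint, November 2024.
\item Shields, P.\,C. (1979). Almost block independence. \emph{Z. Wahrsch. Verw. Gebiete} 49, 119--123.
\item Torquato, S. (2009). Inverse optimization techniques for targeted self-assembly. \emph{Soft Matter} 5, 1157--1173.
\item Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\end{list}

\end{document}
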